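\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Br}{Br}

\title{Sharp $L^p$ Fourier moments and $(k,\delta)$-energy estimates\\ for fractal measures on cones in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that a $d$-Frostman measure $\mu$ on the truncated cone in $\R^3$, $1<d\le2$, satisfies
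\[
\int_{B(0,R)}|\widehat\mu|^p\lesssim_\eps R^\eps\max\{R^{2-p(d-1)/2},R^{2-d}\}
\]
for every $p\ge2$. Both exponents are sharp. The case $p=6$ is a recent theorem of Demeter. Our proof works for the cone over any $C^2$ curve with nonzero curvature. It rests on an incidence estimate for points and planks, which we deduce from the Ren--Wang Furstenberg theorem and the multilinear Kakeya inequality. Sharp bounds for additive energies of every order follow.
\end{abstract}

\section{Introduction}

\subsection{The main results for the cone}

Fix $C_0\ge1$ and a function $g\in C^2(\R)$ with
\begin{equation}\label{class}
g(0)=g'(0)=0,\qquad C_0^{-1}\le g''\le C_0.
\end{equation}
We work with the truncated cone
\[
\C=\C_g=\{r(1,\theta,g(\theta)):1\le r\le2,\ 0\le\theta\le1\}
\]
and with the linear forms
\[
\phi_1(\xi,\theta)=\xi_1+\theta\xi_2+g(\theta)\xi_3,\qquad
\phi_2(\xi,\theta)=\xi_2+g'(\theta)\xi_3,\qquad \phi_3(\xi,\theta)=\xi_3.
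\]
They satisfy
\begin{equation}\label{taylor}
\begin{aligned}
\phi_1(\xi,\theta')&=\phi_1(\xi,\theta)+(\theta'-\theta)\phi_2(\xi,\theta)+O(|\theta'-\theta|^2|\xi_3|),\\
\phi_2(\xi,\theta')&=\phi_2(\xi,\theta)+(g'(\theta')-g'(\theta))\xi_3.
\end{aligned}
\end{equation}
The truncated circular cone is covered by finitely many invertible linear images of $\C_g$ with $g(\theta)=\theta^2/2$, so our results apply to it as well. Implicit constants depend on $g$ only through $C_0$.

We call a measure $\mu$ $d$-Frostman if $\mu(B(x,\rho))\le C\rho^d$ for all balls, and we write $\widehat{f\mu}(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,d\mu(x)$.

\begin{theorem}\label{thm:fourier}
Let $1<d\le2$ and $2\le p<\infty$. Let $\mu$ be a $d$-Frostman measure on $\C$, and let $f$ be a Borel function with $|f|\le1$. For all $\eps>0$ and $R\ge2$,
\begin{equation}\label{main}
\int_{B(0,R)}|\widehat{f\mu}|^p\lesssim_{\eps,p,d,C}R^\eps\max\{R^{2-p(d-1)/2},R^{2-d}\}\int|f|^2\,d\mu .
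\end{equation}
\end{theorem}

The two terms agree at the critical exponent
\[
p_d=\frac{2d}{d-1},
\]
and the estimate at $p_d$ implies all the others. Demeter \cite{D} proved \eqref{main} for the circular cone, $f=1$ and $p=6$. Interpolation with the trivial bounds extends his theorem to $2\le p\le6$ when $d\le3/2$, and to $p\ge6$ when $d\ge3/2$. It reaches the critical exponent only for $d=3/2$. For the circular cone and $d=2$, the critical estimate is the classical $L^4$ restriction bound, see \cite{Ba}.

A finite $\delta$-separated set $P$ is a $(\delta,d,C)$-KT (Katz--Tao) set if $\#(P\cap B(x,\rho))\le C(\rho/\delta)^d$ whenever $\rho\ge\delta$. For a fixed $C_*>0$, its $(k,\delta)$-energy is
\[
\E_{k,\delta}(P)=\#\{(x_1,\dots,x_{2k})\in P^{2k}:|x_1+\dots+x_k-x_{k+1}-\dots-x_{2k}|\le C_*\delta\}.
\]

\begin{theorem}\label{thm:energy}
Let $1<d\le2$, $k\ge2$, and let $P\subset\C$ be a $(\delta,d,C)$-KT set with $N$ points. For every $\eps>0$,
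\[
\E_{k,\delta}(P)\lesssim_{\eps,k,d,C,C_*}N\delta^{-\eps}\max\{\delta^{-(k-1)(d+1)},\delta^{1-2(k-1)d}\}.
\]
\end{theorem}

For $k=3$ and the circular cone this is the energy theorem of \cite{D}. We also obtain a bound for sumsets.

\begin{corollary}\label{cor:sum}
If $A\subset\C$ is a Borel set of Hausdorff dimension $d>1$, then the sum of $k$ copies of $A$ has Hausdorff dimension at least $\min\{1+k(d-1),d+1\}$.
\end{corollary}

The two examples from \cite{D} show that the exponents in both theorems are sharp, for all $p$ and $k$. From now on $s=d-1$. In each example $\mu$ is normalized surface measure on $\asymp R^s$ disjoint strips of length $\asymp1$ and width $\asymp R^{-1}$, and a ball of radius $\rho\ge R^{-1}$ meets $O((\rho R)^s)$ strips. Thus $\mu$ is $d$-Frostman with constant $O(1)$. With $\delta=R^{-1}$, a maximal $\delta$-separated subset $P$ of the strips is a KT set with $N\asymp\delta^{-d}$. Below, $c$ is a small constant.

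\medskip\noindent\textbf{The flat example.}
Take $\asymp R^{s/2}$ angles $\theta_j$ with spacing $2R^{-s/2}$. Let $\mu_j$ be the part of $\mu$ on the strips
\[
r(\theta-\theta_j)\in mR^{-d/2}+[0,R^{-1}),\qquad m\in\Z,\quad 0\le m<R^{s/2}.
\]
By \eqref{taylor}, $|\widehat{\mu_j}(\xi)|\gtrsim R^{-s/2}$ if $|\xi|\le cR$, $|\phi_1(\xi,\theta_j)|\le c$, and $\phi_2(\xi,\theta_j)$ is within $cR^{1/2}$ of $R^{d/2}\Z$. These $\xi$ fill a set of measure $\asymp R^{2-s/2}$, so $\sum_j\int_{B(0,R)}|\widehat{\mu_j}|^p\gtrsim R^{2-ps/2}$. By Khintchine's inequality the same lower bound holds for some signed sum of the $\mu_j$, hence for its positive or its negative part.

Each sector contains $n\asymp\delta^{-(d+1)/2}$ points of $P$, whose $k$-fold sums occupy $O(n)$ cubes of side $\delta$. By Cauchy--Schwarz, $\E_{k,\delta}(P)\gtrsim Nn^{2k-2}\asymp N\delta^{-(k-1)(d+1)}$.

\medskip\noindent\textbf{The radial example.}
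Take the strips $r\in jR^{-s}+[0,R^{-1})$, $j\in\Z$. Then $|\widehat\mu|\gtrsim1$ within distance $c$ of the points $(mR^s,0,0)$, for integers $0\le m\le cR^{1-s}$. This gives the term $R^{2-d}$. The $k$-fold sums of $P$ occupy $O(\delta^{-d-1})$ cubes of side $\delta$, so $\E_{k,\delta}(P)\gtrsim N^{2k}\delta^{d+1}\asymp N\delta^{1-2(k-1)d}$.

\subsection{Earlier work and the parabolic cylinder}

The analogous problem for the parabola was introduced by Orponen \cite{O}. Orponen, Puliatti and Py\"or\"al\"a \cite{OPP} found the optimal decay there in the limit $p\to\infty$. For the cone, the proof in \cite{D} converts triples with a given sum into point--line incidences. It uses the equation of the circular cone and the fact that there are three summands. We work instead with the level sets of $\widehat\mu$.

Our main step is Theorem \ref{thm:planks}, which says roughly the following. Suppose that each point of a one-dimensional set in $B(0,R)$ lies in $k$ planks of dimensions $1\times R^{1/2}\times R$ whose directions do not cluster, and that each plank contains $m$ of the points. Then $km\lesssim R^{1/2+\eps}$. Wolff's bound for circle tangencies \cite{Wo}, extended to $C^2$ curves by Pramanik, Yang and Zahl \cite{PYZ}, corresponds to $k^2m\lesssim R^{1+\eps}$. This is equally strong only when all $R^{1/2}$ directions are present.

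Several ideas come from elsewhere. Ortiz \cite{Or} used tangency counts to prove weighted $L^2$ estimates for the cone with one-dimensional weights. In the plane, Wu \cite{Wu} used Furstenberg estimates to prove weighted $L^2$ bounds for the broad part of the extension operator, and applied them to $L^p$ problems. The broad--narrow decomposition is due to Bourgain and Guth \cite{BG}. We describe a configuration by a limiting branching function of several scales, following Cohen, Pohoata and Zakharov \cite{CPZ}, who did this for point--line pairs in the plane. Reaching the cone through many short planar steps is reminiscent of Pramanik and Seeger \cite{PS}. Directions that branch at every scale are also central to the recent papers \cite{OS,CSWZ}, whose results we do not use.

We do not remove the factor $R^\eps$, and we do not settle the conjectures for the parabolic cylinder and the parabola stated in \cite{D}. The normals to a cylinder are coplanar, so the transversality used in Lemma \ref{lem:trans} is absent there.

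\section{A warm-up: points and lines in the plane}

A \emph{planar configuration} consists of a nonempty $\delta$-separated set $P\subset[0,1]^2$ and, for each $p\in P$, a $\delta$-separated set of slopes $\Sigma_p\subset[0,1]$. Its set of lines is
\[
\mathcal L=\{(\sigma,p_1+\sigma p_2):p\in P,\ \sigma\in\Sigma_p\},
\]
and $|\mathcal L|_\delta$ is the $\delta$-covering number of this set. We will assume that, for some integer $S\ge1$,
\begin{equation}\label{slopes}
\#\Sigma_p\ge S,\qquad \#(\Sigma_p\cap J)\le\delta^{-\eta}|J|^bS\quad\text{for all intervals $J$ with }|J|\ge\delta .
\end{equation}
By discarding slopes one may always arrange that $\#\Sigma_p=S$.

\begin{theorem}[Ren--Wang \cite{RW}, Theorem 4.1]\label{thm:RW}
Given $0<b\le1$, $0<t\le2$ and $\eps>0$, there is $\eta>0$ such that the following holds for small $\delta$. If \eqref{slopes} holds and $\#(P\cap B(x,r))\le\delta^{-\eta}r^t\#P$ for all balls of radius $r\ge\delta$, then
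\[
|\mathcal L|_\delta\ge\delta^{\eps-\min\{t,(t+b)/2,1\}}S .
\]
\end{theorem}

We need a version for Katz--Tao sets, which follows by standard random sampling. Put
\[
\psi_b(t)=\max\Big\{0,\frac{t-b}2,t-1\Big\}.
\]

\begin{lemma}\label{lem:KT}
Given $0<b\le1$, $t\in\R$ and $\eps>0$, there is $\eta>0$ such that the following holds for small $\delta$. If \eqref{slopes} holds and $\#(P\cap B(x,r))\le A(r/\delta)^t$ for all balls of radius $\delta\le r\le2$, then
\[
|\mathcal L|_\delta\ge\delta^{\eps+\psi_b(t)}A^{-1}S\,\#P .
\]
\end{lemma}

\begin{proof}
Note that $A\ge1$. If $\#P\le A$, the lines through one point suffice. This covers $t\le0$. If $t\ge2$, use the fact that a $\delta$-ball of lines arises from $O(\delta^{-1})$ pairs $(p,\sigma)$. So assume $0<t<2$ and $\#P>A$, and write $\Lambda=\log(1/\delta)$.

Keep each point independently with probability $1/A$. Chernoff's inequality and a union bound over dyadic squares give $P'\subset P$ with $\#P'\gtrsim\#P/A$ and $\#(P'\cap B(x,r))\lesssim\Lambda(r/\delta)^t$. Let $n=\lceil\delta^{-t}/\#P'\rceil$, so that $n\#P'\lesssim\Lambda\delta^{-t}$. Translate $P'$ by $n$ independent vectors, uniformly distributed in $[0,1]^2$. Each translate puts $O(\Lambda(r/\delta)^t)$ points in a given $r$-ball, and the expected total is $O(n\#P'r^2)=O(\Lambda(r/\delta)^t)$. By Chernoff's inequality again, we can choose the translates so that every $r$-ball receives $O(\Lambda^2(r/\delta)^t)$ points in total.

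A maximal $\delta$-separated subset of the union has $\gtrsim\Lambda^{-2}\delta^{-t}$ points. Let each point keep its slopes. Theorem \ref{thm:RW} applies to this configuration, after rescaling by a constant. A translation acts on the space of lines by a bi-Lipschitz map, so
\[
n|\mathcal L|_\delta\gtrsim\delta^{\eps/2-t+\psi_b(t)}S .
\]
Since $n\lesssim\Lambda A\delta^{-t}/\#P$, the lemma follows.
\end{proof}

By rescaling, the lemma also holds when the points and slopes range over any fixed bounded sets.

\section{The incidence estimate for planks}

Let $L\ge2$. A \emph{plank} with direction $\theta\in L^{-1}\Z\cap[0,1)$ is a translate of
\[
\{x\in\R^3:0\le\phi_i(x,\theta)<L^{i-1}\text{ for }i=1,2,3\}.
\]
For a finite set $X\subset\R^3$ let
\[
\gamma(X)=\sup_{x\in\R^3,\ \rho\ge1}\frac{\#(X\cap B(x,\rho))}{\rho}.
\]

\begin{theorem}\label{thm:planks}
Let $\eps,\eta>0$ and $1\le K\le L$. Let $X$ be a $1$-separated subset of a ball of radius $L^2$, and let $\mathcal T$ be a family of planks. Suppose that each $x\in X$ is assigned $k$ planks of $\mathcal T$ which contain $x$ and have distinct directions, and that at most $L^{-\eta}k$ of these directions lie in any one interval $[j/K,(j+1)/K)$. Then
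\[
k^2\,\#X\lesssim_{\eps,\eta}L^{1+\eps}K\gamma(X)\,\#\mathcal T .
\]
\end{theorem}

The estimate is trivial for bounded $L$. If it fails for some $\eps,\eta$, there is therefore a sequence of configurations, with $L\to\infty$ and with $g$ allowed to vary subject to \eqref{class}, such that
\begin{equation}\label{counter}
k^2\,\#X>L^{1+\eps}K\gamma(X)\,\#\mathcal T .
\end{equation}
We fix this sequence for the rest of the section, and pass to subsequences freely. In particular, we assume that $\log_Lk$, $\log_LK$ and $\log_L\gamma(X)$ converge. Let $I$ be the set of pairs $(x,\theta)$, where $x\in X$ and $\theta$ is the direction of a plank assigned to $x$. Then $\#I=k\#X\lesssim L^7$.

\subsection{The branching function}

For $y\in\R^3$ write $\alpha(y)=\max\{y_2-y_1,y_3-y_2\}$. A \emph{type} is a vector $u=(a;y)\in\R^4$ with
\[
0\le y_1\le y_2\le y_3\le2,\qquad\alpha(y)\le a\le1 .
\]
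The \emph{$u$-cells} are the sets
\[
\big\{(x,\theta):\theta_0\le\theta<\theta_0+L^{-a},\ \ n_iL^{y_i}\le\phi_i(x,\theta_0)<(n_i+1)L^{y_i}\text{ for }i=1,2,3\big\},
\]
where $\theta_0\in L^{-a}\Z\cap[0,1)$ and $n_i\in\Z$. By \eqref{taylor} and the condition $\alpha(y)\le a$, the boxes $\{x:|\phi_i(x,\theta)|\le L^{y_i},\ i=1,2,3\}$ with $|\theta-\theta_0|\lesssim L^{-a}$ are all comparable.

Write $(a;y)\preceq(a';y')$ if $a\ge a'$ and $y\le y'$ coordinatewise. Suppose $u\preceq u'$. Then each $u$-cell meets $O(1)$ $u'$-cells. The $u$-cells meeting a given $u'$-cell are covered by $O(1)$ $u'$-cells, and there are $O(L^{\|u-u'\|_1})$ of them.

We first make $I$ uniform. Consider the types in the grid $(j!)^{-1}\Z^4$, where $j\to\infty$ so slowly that their number $n$ satisfies $(\log L)^{n}=L^{o(1)}$. By pigeonholing there are numbers $m_u$ and a subset $I_1$ with $\#I_1=\lambda\#I$, $\lambda=L^{-o(1)}$, such that for each grid type $u$, each $u$-cell meeting $I_1$ contains between $m_u$ and $2m_u$ elements of $I$. At most $\#I/m_u$ such cells exist. Now repeatedly delete from $I_1$ the contents of any $u$-cell with fewer than $\lambda m_u/(2n)$ remaining elements. At most half of $I_1$ is deleted. Call the remainder $I'$, and call a cell \emph{occupied} if it meets $I'$. For each grid type $u$, every occupied $u$-cell contains $L^{o(1)}m_u$ elements of $I'$.

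For every type $u$ put
\[
G_L(u)=\log_L\frac{\#I'}{\#\{\text{occupied $u$-cells}\}} .
\]
Two types $u=(a;y)$, $u'=(a';y')$ have the common refinement $u\wedge u'=(\max\{a,a'\};y\wedge y')$, where $y\wedge y'$ is the coordinatewise minimum. Hence the $G_L$ are bounded and Lipschitz up to errors $o(1)$. By the Arzel\`a--Ascoli argument we may assume that they converge uniformly to a Lipschitz function $G$, with
\[
0\le G(u')-G(u)\le\|u-u'\|_1\qquad\text{for }u\preceq u'.
\]
Uniformity gives the following rule for grid types.

\medskip\noindent\textbf{Counting rule.} \emph{Let $u\preceq u'$. Any $u'$-cell meets at most $L^{G(u')-G(u)+o(1)}$ occupied $u$-cells. If it is occupied, its elements of $I'$ lie in at least $L^{G(u')-G(u)-o(1)}$ different $u$-cells.}

\medskip
In each application the parameters are subject to finitely many linear equalities and inequalities with integer coefficients. We tacitly replace them by grid values that satisfy the same relations and converge to them. Since $G$ is continuous, this affects only the terms $o(1)$.

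\begin{lemma}\label{lem:super}
If $u=(a;y)$, $u'=(a';y')$ and $u\vee u'=(\min\{a,a'\};y\vee y')$ are types, then
\[
G(u)+G(u')\le G(u\vee u')+G(u\wedge u').
\]
\end{lemma}

\begin{proof}
The intersection of a $u$-cell and a $u'$-cell meets $O(1)$ cells of type $u\wedge u'$. Counting inside one occupied cell of type $u\vee u'$ gives
\[
G(u\vee u')-G(u\wedge u')\le[G(u\vee u')-G(u)]+[G(u\vee u')-G(u')].\qedhere
\]
\end{proof}

In particular,
\begin{equation}\label{mono}
\text{for }y\le y',\text{ the difference }G(a;y')-G(a;y)\text{ is nonincreasing in }a.
\end{equation}
The directions at a single point are described by the nondecreasing $1$-Lipschitz function
\[
\Theta(a)=G(0;0)-G(a;0).
\]
By \eqref{mono}, the directions in a larger box branch at least as much:
\begin{equation}\label{dirs}
G(a;y)-G(a';y)\ge\Theta(a')-\Theta(a),\qquad a\le a'.
\end{equation}

Let $\one=(1,1,1)$ and $\omega=(0,1,2)$. We call $c=z\one+a\omega$, with $z,a\ge0$, a \emph{balanced} vector. For balanced $c$ and $0\le w_1\le w_2\le w_3$ we have $\alpha(c+w)=\alpha(c)+\alpha(w)$. Whenever $(\alpha(c+w);c+w)$ is a type, define
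\[
H_c(w)=G(\alpha(c+w);c+w)-G(\alpha(c+w);c).
\]
This exponent counts the boxes of shape $c$ incident to a box of shape $c+w$. It is uniformly Lipschitz. We also put
\[
h_c(z)=H_c(z\one),\qquad M_c(t,\ell)=\max_{0\le z\le\ell}\,(h_c(z)-tz)\ge0 .
\]
Thus $M_c(t,\ell)$ is the logarithm of a $t$-dimensional Katz--Tao constant. Here and below, $c$ and $c'$ are balanced and all arguments are assumed to lie in the domain of definition. From \eqref{mono} we get
\begin{gather}
0\le H_c(w)\le\min\{w_1+w_2+w_3,\ h_c(w_3)\},\label{trivial}\\
H_c(c'+w)\le H_c(c')+H_{c+c'}(w),\quad\text{with equality if }w=z\one.\label{chain}
\end{gather}
We will use \eqref{chain} in the following form. If $H_{c+c'}(\ell\omega)\le M_{c+c'}(t,2\ell)+\Lambda$, then
\begin{equation}\label{transfer}
H_c(c'+\ell\omega)\le\max_{0\le z\le2\ell}\big(H_c(c'+z\one)-tz\big)+\Lambda .
\end{equation}
Finally, apply Lemma \ref{lem:super} to $(a;c+w)$ and $(a;c+z\one)$ with $a=\alpha(c+w)$, and then decrease $a$ using \eqref{mono}. This gives
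\begin{equation}\label{cut}
H_c(w)\le H_c(w\wedge z\one)+H_{c+z\one}\big((w-z\one)_+\big),\qquad0\le z\le w_3 .
\end{equation}

\subsection{Two geometric inequalities}

For an unbalanced box, a small change of direction acts essentially on only two of the three coordinates. This produces a planar configuration. Let $e_1,e_2,e_3$ be the standard basis.

\begin{lemma}[The planar step]\label{lem:planar}
Let $i\in\{1,2\}$, $v=e_i+e_{i+1}$, $0<b\le1$ and $\ell\ge0$. Suppose that $(a;y)$ and $(a;y+\ell v)$ are types, that $a=y_{i+1}-y_i$ and $a+\ell\le1$, and that
\[
\Theta(a+z)-\Theta(a)\ge bz,\qquad0\le z\le\ell .
\]
Then for each $t\in\R$,
\[
G(a+\ell;y+\ell e_{i+1})-G(a+\ell;y)\le\max_{0\le z\le\ell}\big(G(a;y+zv)-G(a;y)-tz\big)+\psi_b(t)\ell .
\]
\end{lemma}

\begin{proof}
Assume $\ell>0$ and let $\delta=L^{-\ell}$. Fix an occupied $(a;y+\ell v)$-cell $Q$, with initial angle $\theta_0$, and a point $x_0$ of its box. To a pair $(x,\theta)$ associate
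\[
p=\Big(\frac{\phi_i(x-x_0,\theta_0)}{L^{y_i+\ell}},\frac{\phi_{i+1}(x-x_0,\theta_0)}{L^{y_{i+1}+\ell}}\Big),\qquad
\sigma=\begin{cases}L^a(\theta-\theta_0),&i=1,\\ L^a(g'(\theta)-g'(\theta_0)),&i=2.\end{cases}
\]
The occupied $(a;y)$-cells meeting $Q$ map to distinct squares of a $\delta$-grid in a bounded region. Let $P$ be the set of their centers. For each center $p$, let $\Sigma_p$ be a maximal $\delta$-separated subset of the values of $\sigma$ on the elements of $I'$ in the corresponding cell.

By the counting rule, $\#P=L^{G(a;y+\ell v)-G(a;y)+o(1)}$, and a ball of radius $\delta L^z$ contains at most $L^{G(a;y+zv)-G(a;y)+o(1)}$ points of $P$. So $P$ satisfies the hypothesis of Lemma \ref{lem:KT}, with $\log_LA$ equal to the maximum in the statement, up to $o(1)$. Also
\[
\#\Sigma_p\ge S=L^{G(a;y)-G(a+\ell;y)-o(1)}.
\]
An interval of length $L^{-z}$ contains at most $L^{G(a+z;y)-G(a+\ell;y)+o(1)}$ elements of $\Sigma_p$. By \eqref{dirs} this is at most $L^{-bz+o(1)}S$, which gives \eqref{slopes}.

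Suppose that two of the pairs under consideration, $(x,\theta)$ and $(x',\theta')$, lie in the same cell of type $(a+\ell;y+\ell e_{i+1})$. Then $|\sigma-\sigma'|\lesssim\delta$. By \eqref{taylor} and $y_3-y_1\le2a$,
\[
(p_1-p_1')+\sigma(p_2-p_2')=L^{-y_i-\ell}\phi_i(x-x',\theta)+O(\delta)=O(\delta).
\]
So the two pairs determine the same line up to $O(\delta)$, and
\[
|\mathcal L|_\delta\le L^{G(a;y+\ell v)-G(a+\ell;y+\ell e_{i+1})+o(1)}.
\]
Compare this with the lower bound in Lemma \ref{lem:KT}, and let $L\to\infty$.
\end{proof}

The second inequality uses Lorentz rescaling. For an interval $J$ with left endpoint $\theta_0$, put
\[
g_J(\sigma)=\frac{g(\theta_0+|J|\sigma)-g(\theta_0)-|J|\sigma g'(\theta_0)}{|J|^2},\qquad
A_Jx=\big(|J|^{i-1}\phi_i(x,\theta_0)\big)_{i=1}^3 .
\]
Then $g_J$ satisfies \eqref{class}, and the forms attached to $g_J$ and $g$ are related by
\begin{equation}\label{lorentz}
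\phi_i^{g_J}(A_Jx,\sigma)=|J|^{i-1}\phi_i^{g}(x,\theta_0+|J|\sigma).
\end{equation}
We also use the multilinear Kakeya inequality \cite{BCT,G}, in the form proved in \cite{CV}: for a finite family $\mathbb T$ of infinite tubes of radius $1$ in $\R^3$, with unit directions $e_T$,
\begin{equation}\label{kakeya}
\int_{\R^3}\Big(\sum_{T_1,T_2,T_3\in\mathbb T}|\det(e_{T_1},e_{T_2},e_{T_3})|\,1_{T_1\cap T_2\cap T_3}\Big)^{1/2}\lesssim(\#\mathbb T)^{3/2}.
\end{equation}

\begin{lemma}[The transversal step]\label{lem:trans}
Let $a=\alpha(c)$ and $0<\zeta\le\ell$. If $\Theta(a+\zeta)>\Theta(a)$, then
\[
H_c(\ell\omega)\le M_c(1,2\ell)+\ell+2\zeta .
\]
\end{lemma}

\begin{proof}
We first show, for every balanced $c=z\one+a\omega$ with this value of $a$, that
\begin{equation}\label{slabtube}
H_c(0,\ell,\ell)\le\tfrac23h_c(\ell)+\zeta,\qquad H_c(0,0,\ell)\le\tfrac13h_c(\ell)+\zeta .
\end{equation}
We suppress factors $L^{o(1)}$. Fix an occupied $(a;c+\ell\one)$-cell, with angular interval $J$, and apply the map $L^{-z}A_J$. The occupied $(a;c)$-cells meeting it become $n=L^{h_c(\ell)}$ unit cubes. Each cube carries $k_0=L^{G(a;c)-G(a+\ell;c)}$ directions $\sigma$, at resolution $L^{-\ell}$. By \eqref{dirs} and the hypothesis, an interval of length $2L^{-\zeta}$ contains a fraction $o(1)$ of them. So most triples of directions at a cube are pairwise $L^{-\zeta}$-separated.

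Let $w=(0,\ell,\ell)$ or $w=(0,0,\ell)$, and let $m=L^{H_c(w)}$. Each direction at a cube gives an occupied $(a+\ell;c+w)$-cell meeting that cube. By the counting rule, at most $nk_0/m$ cells arise in this way.

If $w=(0,\ell,\ell)$, these cells lie in slabs of thickness $O(1)$ with normals $(1,\sigma,g_J(\sigma))$. Since $g_J''\asymp1$, three such normals have determinant $\asymp\prod_{i<j}|\sigma_i-\sigma_j|$ in absolute value. So three slabs with separated directions meet $O(L^{3\zeta})$ common unit cubes. Counting triples gives $nk_0^3\lesssim L^{3\zeta}(nk_0/m)^3$, which is the first bound in \eqref{slabtube}.

If $w=(0,0,\ell)$, the cells and the cubes they meet lie in tubes of radius $O(1)$ with directions $(\sigma g_J'(\sigma)-g_J(\sigma),-g_J'(\sigma),1)$. As a function of the second coordinate, the first has second derivative $1/g_J''\asymp1$. So separated triples again have determinant $\gtrsim L^{-3\zeta}$. Now \eqref{kakeya} gives $n(k_0^3L^{-3\zeta})^{1/2}\lesssim(nk_0/m)^{3/2}$, which is the second bound.

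By \eqref{cut} with $z=\ell$, and \eqref{slabtube} for $c$ and $c+\ell\one$,
\[
H_c(\ell\omega)\le\tfrac23h_c(\ell)+\tfrac13\big(h_c(2\ell)-h_c(\ell)\big)+2\zeta\le\tfrac23M_c(1,2\ell)+\ell+2\zeta .\qedhere
\]
\end{proof}

\subsection{Scales at which the directions branch}

The rest of the proof concerns only the Lipschitz function $G$. We show that the term $\ell$ in Lemma \ref{lem:trans} improves to almost $(1-b)\ell$ where $\Theta$ has slope $b$.

\begin{proposition}\label{prop:branch}
Let $0<\beta<b\le1$, and put $D_c(\ell)=\int_{\alpha(c)}^{\alpha(c)+\ell}(b-\Theta')_+$. There is $C=C(b,\beta)$ such that, for all $c$ and $\ell$,
\[
H_c(\ell\omega)\le M_c(1,2\ell)+(1-\beta)\ell+CD_c(\ell).
\]
\end{proposition}

We prove a family of such bounds, one for each dimension $t\in[0,3]$, by repeatedly lowering a common excess exponent. If the Katz--Tao condition is nearly attained at an intermediate scale, we cut the plank there into two unbalanced boxes and gain from the planar step. Otherwise we gain by changing $t$ slightly.

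\begin{proof}
\emph{Step 1: the exponents.} Let $q=(1-\beta)/6$, $b_1=(b+\beta)/2$ and $\psi=\psi_{b_1}$. Let $\nu:[0,3]\to\R^3$ be affine on $[0,1]$ and on $[1,3]$, with
\[
\nu(0)=(-2q,q,q),\qquad\nu(1)=(1-4q,2q,2q),\qquad\nu(3)=(1-q,1-q,1+2q).
\]
Then $\nu(t)\cdot\one=t$. The function $F(t)=\nu(t)\cdot\omega$ satisfies
\begin{equation}\label{F}
F(0)=3q,\qquad F(1)=1-\beta,\qquad F(3)=3+3q,\qquad3q\le F'\le2-3q .
\end{equation}
For $i=1,2$, the inequalities $\nu_{i+1}>0$, $\nu_i-\nu_{i+1}<b_1$ and $\nu_i<1$ hold at $t=0,1,3$, hence for all $t$. So there is $0<\kappa_0\le1$ with
\begin{equation}\label{margin}
\psi(\nu_i+\nu_{i+1})\le\nu_{i+1}-\kappa_0\qquad\text{for }i=1,2\text{ and all }t\in[0,3].
\end{equation}
Put $\kappa=\kappa_0q/2$. For $E\ge0$, let $\mathcal S(E)$ be the statement that, for some $C=C(b,\beta,E)$,
\begin{equation}\label{SE}
H_c(\ell\omega)\le M_c(t,2\ell)+(F(t)+E)\ell+CD_c(\ell)\qquad\text{for all $c$, $\ell$ and }t\in[0,3].
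\end{equation}
By \eqref{trivial}, $\mathcal S(3)$ is true. We will show that $\mathcal S(E)$ implies $\mathcal S((E-q\kappa/2)_+)$. After finitely many steps we reach $\mathcal S(0)$, whose case $t=1$ is the proposition. So assume $\mathcal S(E)$, fix $t$, and write $\nu=\nu(t)$.

\medskip\noindent\emph{Step 2: unbalanced boxes.} Let $\Gamma(w)=|w_1-2w_2+w_3|$. We claim that
\begin{equation}\label{off}
H_c(w)\le M_c(t,w_3)+\nu\cdot w+\frac E2(w_3-w_1)-\frac{\kappa_0}2\Gamma(w)+CD_c(\alpha(w)).
\end{equation}
Choose $i$ with $w_{i+1}-w_i=\alpha(w)$. Put $r=\Gamma(w)/2$, $v=e_i+e_{i+1}$, and
\[
w^z=w-re_{i+1}+zv,\qquad0\le z\le r .
\]
With $\alpha=\alpha(w)$, the two consecutive differences of the coordinates of $w^z$ are $(\alpha-r,\alpha-r-z)$ if $i=1$, and $(\alpha-2r+z,\alpha-r)$ if $i=2$. Since $\alpha\ge2r$, it follows that
\begin{equation}\label{wz}
\alpha(w^z)=\alpha(w)-r,\qquad\Gamma(w^z)\le\tfrac12\Gamma(w),\qquad w_1\le w^z_1\le w_2^z\le w^z_3\le w_3 .
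\end{equation}
Let $a=\alpha(c+w)-r$ and $\tau=\nu_i+\nu_{i+1}$. We first check that
\begin{equation}\label{move}
H_c(w)\le\max_{0\le z\le r}\big(H_c(w^z)-\tau z\big)+\psi(\tau)r+C\int_a^{a+r}(b-\Theta')_+ .
\end{equation}
Let $z_0$ minimize $\Theta(a+z)-b_1z$ over $[0,r]$. Then $\Theta(a+z_0)-\Theta(a)\le b_1z_0$, so $(b-b_1)z_0$ is at most the integral in \eqref{move}. Put $y=w^0+z_0e_{i+1}$. Lemma \ref{lem:planar} applies to the type $(a+z_0;c+y)$, with length $r-z_0$ and exponents $b_1,\tau$. Add to its conclusion the inequality
\[
G(a+r;c+y)-G(a+r;c)\le G(a+z_0;c+y)-G(a+z_0;c),
\]
which comes from \eqref{mono}. The result is
\[
H_c(w)\le\max_{0\le z\le r-z_0}\big(H_c(w^z+z_0e_{i+1})-\tau z\big)+\psi(\tau)(r-z_0).
\]
Since $H_c$ is Lipschitz, this implies \eqref{move}.

Let $\Phi(w)=H_c(w)-\nu\cdot w$. We have $\nu\cdot w=\nu\cdot w^z+\nu_{i+1}r-\tau z$. So \eqref{move} and \eqref{margin} give some $z$ with
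\[
\Phi(w)\le\Phi(w^z)-\frac{\kappa_0}2\Gamma(w)+C\big(D_c(\alpha(w))-D_c(\alpha(w^z))\big).
\]
Repeat this with $w^z$ in place of $w$, and so on. By \eqref{wz}, the resulting vectors converge to a balanced vector $w^*=z^*\one+\ell^*\omega$ with $w_1\le z^*$, $z^*+2\ell^*\le w_3$ and $\ell^*\le\alpha(w)$. The errors telescope, so
\[
\Phi(w)\le\Phi(w^*)-\frac{\kappa_0}2\Gamma(w)+CD_c(\alpha(w)).
\]
By $\mathcal S(E)$ and \eqref{transfer} with $c'=z^*\one$, we have $\Phi(w^*)\le M_c(t,w_3)+E\ell^*+CD_c(\ell^*)$. This proves \eqref{off}.

\medskip\noindent\emph{Step 3: lowering $E$.} Fix $c$ and $\ell>0$, and write $M=M_c(t,2\ell)$ and $D=D_c(\ell)$. By \eqref{trivial}, $H_c(\ell\omega)\le M+\min\{2t,3\}\ell$. In view of \eqref{F}, this gives \eqref{SE} with $E=0$ if $t\le\kappa$ or $t\ge3-\kappa$. For the other values of $t$ there are two cases.

\smallskip
\emph{Case 1: some $z\in[q\ell,(2-q)\ell]$ has $h_c(z)\ge M+tz-\kappa\ell$.} By the equality in \eqref{chain}, $M_{c+z\one}(t,2\ell-z)\le\kappa\ell$. The vectors $\ell\omega\wedge z\one$ and $(\ell\omega-z\one)_+$ add up to $\ell\omega$. Both have $\Gamma=\min\{z,2\ell-z\}\ge q\ell$. So \eqref{cut} and two applications of \eqref{off} give
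\[
H_c(\ell\omega)\le M+\kappa\ell+(F(t)+E)\ell-\kappa_0q\ell+CD=M+(F(t)+E-\kappa)\ell+CD .
\]

\emph{Case 2: $h_c(z)\le M+tz-\kappa\ell$ for all $z\in[q\ell,(2-q)\ell]$.} Let $0\le y\le\ell$ and $t'=t\pm\kappa$. By $\mathcal S(E)$ and \eqref{transfer},
\[
H_c\big(y\one+\tfrac\ell2\omega\big)\le\max_{y\le z\le y+\ell}\big(h_c(z)-t'(z-y)\big)+(F(t')+E)\tfrac\ell2+CD .
\]
If $y\le\ell/2$, take $t'=t-\kappa$. Each $z$ in the maximum either lies in $[q\ell,(2-q)\ell]$ or has $z-y\le q\ell$. So the maximum is at most $M+ty+q\kappa\ell$, while $F(t')\le F(t)-3q\kappa$.

If $y>\ell/2$, take $t'=t+\kappa$. Each $z$ either lies in $[q\ell,(2-q)\ell]$ or has $z-y\ge(1-q)\ell$. So the maximum is at most $M+ty-(1-q)\kappa\ell$, while $F(t')\le F(t)+(2-3q)\kappa$.

Thus, for all $0\le y\le\ell$,
\[
H_c\big(y\one+\tfrac\ell2\omega\big)-ty\le M+(F(t)+E-q\kappa)\tfrac\ell2+CD .
\]
One more application of $\mathcal S(E)$ and \eqref{transfer}, now with $c'=\frac\ell2\omega$ and the original $t$, gives
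\[
H_c(\ell\omega)\le M+(F(t)+E-q\kappa/2)\ell+CD .
\]
In both cases we have the bound required for $\mathcal S((E-q\kappa/2)_+)$.
\end{proof}

\subsection{Summing over the scales}

\begin{proof}[Proof of Theorem \ref{thm:planks}]
Consider the Lipschitz function
\[
m(a)=\max_{0\le z\le2-2a}\big(H_0(a\omega+z\one)-z\big),\qquad0\le a\le1 .
\]
Suppose $H_c(\ell\omega)\le M_c(1,2\ell)+\Lambda$ for all $c$ with $\alpha(c)=a$. Then \eqref{transfer} gives $m(a+\ell)\le m(a)+\Lambda$. We use this in three ways. Let $Z\subset[0,1]$ be the support of the measure $d\Theta$.

(i) By \eqref{trivial}, $m(a+\ell)\le m(a)+2\ell$ for all $a$.

(ii) If $a\in Z$, then $m(a+\ell)\le m(a)+\ell$. Indeed, there are arbitrarily short intervals $[a',a'+\zeta]$ containing $a$ on which $\Theta$ is not constant. Apply Lemma \ref{lem:trans} at $a'$ and let $\zeta\to0$.

(iii) $m'(a)\le1-\Theta'(a)$ for almost every $a\in Z$. To see this, let $a\in Z\cap(0,1)$ be a Lebesgue point of $\Theta'$ at which $m$ is differentiable. If $\Theta'(a)=0$, use (ii). Otherwise apply Proposition \ref{prop:branch} with $b=\Theta'(a)$. Then $D_c(\ell)=o(\ell)$ as $\ell\to0$, so $m'(a)\le1-\beta$ for every $0<\beta<b$.

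\smallskip
We now insert the hypotheses. The box of a cell of type $(a;0)$ contains $O(1)$ points of $X$, and at most $\#X$ cells of type $(0;0)$ are occupied. Hence $G(1;0)=0$ and $\Theta(1)=G(0;0)=\lim\log_Lk$. With $a_*=\lim\log_LK$, the assumption on the directions gives $\Theta(a_*)\ge\eta$. So $Z$ is nonempty and $a_0=\min Z\le a_*$.

Use (i) on $[0,a_0]$, (iii) on $Z$, and (ii) on each component of $[a_0,1]\setminus Z$. Since $m$ is absolutely continuous,
\begin{equation}\label{final}
m(1)\le m(0)+2a_0+\int_{a_0}^1(1-\Theta')\le m(0)+a_*+1-\lim\log_Lk .
\end{equation}
A $(0;z\one)$-cell contains $O(k\gamma(X)L^z)$ elements of $I$, so $m(0)\le\lim\log_L\gamma(X)$. Each plank accounts for $O(1)$ occupied $(1;\omega)$-cells, so
\[
m(1)=G(1;\omega)\ge\limsup\log_L\frac{k\#X}{\#\mathcal T}.
\]
Thus \eqref{final} says that $k^2\#X\le L^{1+o(1)}K\gamma(X)\#\mathcal T$, which contradicts \eqref{counter}.
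\end{proof}

\section{$L^p$ Fourier decay for fractal measures}

Let $\mu$ and $f$ be as in Theorem \ref{thm:fourier}, and recall that $p_d=2+2/s$. Implicit constants depend on $\mu$ only through $d$ and the Frostman constant. For an interval $J\subset[0,1]$, let $\mu_J$ be the restriction of $\mu$ to the sector $\theta\in J$. Write $u=\widehat{f\mu}$ and $u_J=\widehat{f\mu_J}$. The sector is covered by $O(|J|^{-1})$ balls of radius $|J|$. Together with Schur's test, this gives
\begin{equation}\label{basic}
\|u_J\|_\infty\lesssim|J|^s,\qquad\int_B|u_J|^2\lesssim\rho^{2-s}\int|f|^2\,d\mu_J
\end{equation}
for every ball $B=B(\xi_B,\rho)$ with $\rho\ge1$. By summing over translates of $B$, the second bound also holds with the weight $(1+|\xi-\xi_B|/\rho)^{-4}$ in place of $1_B$. We put $w_B(\xi)=(1+|\xi-\xi_B|/\rho)^{-10}$.

Fix a large integer $n$. It suffices to consider
\[
R=K^{2n},\qquad K=M^n,
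\]
where the integer $M$ is large in terms of $n$. We write $A\lessapprox A'$ if $A\lesssim_nK^{C_d}A'$, where $C_d$ depends only on $d$. Such losses are admissible, since $K=R^{1/(2n)}$.

Let $\mathcal D_L$ be the partition of $[0,1]$ into $L$ equal intervals. The \emph{broad part} $\Br u(\xi)$ is the $M$-th largest of the numbers $|u_\tau(\xi)|$, $\tau\in\mathcal D_K$. For a ball $B$ of radius $L^2$, with $L\in\{K,K^2,\dots,K^n\}$, define
\[
\mathcal E(B)=L^{-2}\sum_{J\in\mathcal D_L}\int|u_J|^2w_B .
\]
By \eqref{basic}, $\mathcal E(B)\lesssim(L^2)^{1-s}$. In the next two lemmas $B$ is any such ball.

\subsection{The broad part}

\begin{lemma}[A weighted $L^2$ estimate]\label{lem:weighted}
If $X\subset B$ is $1$-separated and $\Br u\ge\lambda>0$ on $X$, then
\[
\lambda^2\,\#X\lessapprox\gamma(X)\,\mathcal E(B).
\]
\end{lemma}

\begin{proof}
For each $J\in\mathcal D_L$, tile $\R^3$ by planks whose direction is the left endpoint of $J$. For each such plank $T$ meeting $B$, put $A_T=\min\{\lambda,\sup_T|u_J|\}$. The map $A_J$ takes these planks to unit cubes, and by \eqref{lorentz} the Fourier transform of $u_J\circ A_J^{-1}$ is supported in a ball of radius $O(1)$. Convolving with a Schwartz reproducing kernel, and using $|T|=L^3$ and $|A_J\xi|\gtrsim L^{-2}|\xi|$, we get
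\begin{equation}\label{packets}
\sum_TA_T^2\lesssim L^{-3}\sum_{J\in\mathcal D_L}\int|u_J|^2w_B=L^{-1}\mathcal E(B).
\end{equation}

For each $\xi\in X$ there are $M$ intervals $\tau\in\mathcal D_K$ such that the sum of $A_T$ over the planks through $\xi$ with direction in $\tau$ is at least $\lambda$. Planks with $A_T<\lambda/(2L)$ contribute at most $\lambda/2$ to this sum. The other values of $A_T$ fall into $O(\log L)$ dyadic classes. By pigeonholing, there are $A>0$, a set $X'\subset X$ and positive integers $M',k_0$ with
\[
\#X'\gtrsim\frac{\#X}{\log L},\qquad M'\gtrsim\frac M{\log L},\qquad k_0\gtrsim\frac\lambda{A\log L}
\]
and the following property. For each $\xi\in X'$ there are $M'$ intervals $\tau$, each containing the directions of at least $k_0$ planks through $\xi$ from the family $\mathcal T=\{T:A_T\ge A\}$.

Assign to $\xi$ exactly $k_0$ planks for each of these $M'$ intervals. Since $L\le M^{n^2}$, we have $M'\ge L^\eta$ with $\eta=1/(2n^2)$. Theorem \ref{thm:planks}, with $k=M'k_0$ and $\eps=1/n$, gives
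\[
(\lambda/A)^2\,\#X\lessapprox L\gamma(X)\,\#\mathcal T .
\]
By \eqref{packets}, $A^2\#\mathcal T\lesssim L^{-1}\mathcal E(B)$, and the lemma follows.
\end{proof}

We use this lemma twice: first to bound $\gamma$ for a level set, and then to bound its size.

\begin{lemma}\label{lem:broad}
We have $\int_B(\Br u)^{p_d}\lessapprox\mathcal E(B)$.
\end{lemma}

\begin{proof}
Let $X$ be a maximal $1$-separated subset of $U_\lambda=\{\xi\in B:\Br u(\xi)\ge\lambda\}$, assumed nonempty, and let $\gamma=\gamma(X)$. By rounding radii, we find a ball $B'$ of radius $\rho\in\{K^2,K^4,\dots,L^2\}$ with $\gamma\rho\lessapprox\#(X\cap B')$. Lemma \ref{lem:weighted} on $B'$ gives $\lambda^2\gamma\rho\lessapprox\gamma\rho^{1-s}$, so
\[
\rho\lessapprox\lambda^{-2/s}.
\]
Each $u_\tau$ has Fourier support in a ball of radius $O(1)$. Therefore, by \eqref{basic},
\[
\lambda^2\gamma\rho\lessapprox\sum_{\tau\in\mathcal D_K}\sum_{\xi\in X\cap B'}|u_\tau(\xi)|^2\lesssim\sum_{\tau\in\mathcal D_K}\int|u_\tau|^2w_{B'}\lesssim\rho^{2-s}.
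\]
Hence $\gamma\lessapprox\lambda^{-2}\rho^{1-s}\lessapprox\lambda^{-2/s}$. Lemma \ref{lem:weighted} on $B$ now gives
\[
\lambda^{2+2/s}|U_\lambda|\lesssim\lambda^{2+2/s}\#X\lessapprox\mathcal E(B).
\]
Sum this over dyadic $\lambda$ with $L^{-3s/2}\lesssim\lambda\lesssim1$. Where $\Br u\le L^{-3s/2}$, Cauchy--Schwarz gives
\[
(\Br u)^{p_d}\le L^{-3}(\Br u)^2\le L^{-2}\sum_{J\in\mathcal D_L}|u_J|^2,
\]
so this region contributes $O(\mathcal E(B))$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:fourier}]
First let $p=p_d$, so that $s(p-2)=2$. For $0\le j<n$ and $J\in\mathcal D_{K^j}$, let $\Br_Ju$ be the $M$-th largest of the $K$ numbers $|u_{J'}|$ with $J'\in\mathcal D_{K^{j+1}}$, $J'\subset J$. Then $|u_J|\le M\max_{J'}|u_{J'}|+K\Br_Ju$. Iterating, and using $M^n=K$, we obtain
\begin{equation}\label{BG}
|u|^p\lessapprox\sum_{J\in\mathcal D_{K^n}}|u_J|^p+\sum_{j=0}^{n-1}\sum_{J\in\mathcal D_{K^j}}(\Br_Ju)^p .
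\end{equation}
We claim that each term on the right has integral $\lessapprox R^{1-s}\int|f|^2d\mu_J$ over $B(0,R)$. In the first sum $|J|=R^{-1/2}$, so $\|u_J\|_\infty^{p-2}\lesssim R^{-1}$, and the claim follows from \eqref{basic}.

Now let $J\in\mathcal D_{K^j}$, $j<n$, have left endpoint $\theta_0$. Transport $f$ and $|J|^{-s}\mu_J$ to the cone $\C_{g_J}$ by the change of parameters $(r,\theta_0+|J|\sigma)\mapsto(r,\sigma)$. Call the results $\tilde f$ and $\tilde\mu$, and let $\tilde u$ be the Fourier transform of $\tilde f\tilde\mu$. The preimage of a $\rho$-ball is covered by $O(|J|^{-1})$ balls of radius $|J|\rho$. So $\tilde\mu$ is $d$-Frostman with a comparable constant. By \eqref{lorentz},
\[
u_{J'}(\xi)=|J|^s\,\tilde u_{\tilde J'}(A_J\xi),\qquad J'\subset J,\quad\tilde J'=|J|^{-1}(J'-\theta_0).
\]
In particular, $\Br_Ju=|J|^s(\Br\tilde u)\circ A_J$.

Let $L=K^{n-j}$, so that $L^2=|J|^2R$. Cover $A_JB(0,R)$ by boundedly overlapping balls $B$ of radius $L^2$ that meet it. Since $|A_J\xi|\gtrsim|J|^2|\xi|$, we have $\sum_Bw_B(A_J\xi)\lesssim(1+|\xi|/R)^{-4}$. Apply Lemma \ref{lem:broad} to $\tilde u$ on each $B$, sum, and change variables back. The Jacobians cancel, and we get
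\[
\int_{B(0,R)}(\Br_Ju)^p\lessapprox|J|^{s(p-2)}L^{-2}\sum_{J'\in\mathcal D_{K^n},\,J'\subset J}\int|u_{J'}(\xi)|^2\Big(1+\frac{|\xi|}R\Big)^{-4}d\xi .
\]
The factor in front equals $R^{-1}$, so \eqref{basic} proves the claim. Summing in \eqref{BG} and taking $n$ large in terms of $\eps$ and $d$ gives \eqref{main} for $p=p_d$.

For $p>p_d$, use $\|u\|_\infty\lesssim1$. For $2\le p<p_d$, use H\"older's inequality between \eqref{basic} and the case $p_d$. The exponent $2-ps/2$ is affine in $p$, and equals $2-s$ at $p=2$ and $1-s$ at $p=p_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
For each $x\in P$, spread mass $\delta^d$ uniformly over $\C\cap B(x,\delta)$. The resulting measure $\mu$ is $d$-Frostman and has total mass $N\delta^d$. Choose a nonnegative Schwartz function $\varphi$ with $\varphi\ge1$ on $B(0,C_*+2k)$ and $\widehat\varphi$ compactly supported. By Fourier inversion,
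\[
\delta^{2kd}\,\E_{k,\delta}(P)\le\int\varphi\Big(\frac{x_1+\dots+x_k-x_{k+1}-\dots-x_{2k}}\delta\Big)d\mu^{\otimes2k}\lesssim\delta^3\int_{|\xi|\lesssim1/\delta}|\widehat\mu|^{2k}.
\]
By Theorem \ref{thm:fourier}, the right side is $\lesssim N\delta^{3+d-\eps}\max\{\delta^{k(d-1)-2},\delta^{d-2}\}$. Divide by $\delta^{2kd}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sum}]
For $1<d'<d$, Frostman's lemma gives a nonzero $d'$-Frostman measure $\mu$ on a compact subset of $A$. By Theorem \ref{thm:fourier} with $p=2k$,
\[
\int|\widehat\mu(\xi)|^{2k}|\xi|^{t-3}\,d\xi<\infty\qquad\text{for }0<t<\min\{1+k(d'-1),d'+1\}.
\]
So the $k$-fold convolution of $\mu$ has finite $t$-energy, and its support has dimension at least $t$. Let $d'\to d$.
\end{proof}

\begin{remark}
The value $d+1$ in Corollary \ref{cor:sum}, reached as soon as $k\ge d/(d-1)$, cannot be increased. Let $V\subset\R$ be a Borel additive subgroup of dimension $d-1$, see \cite{EV}, and let $A$ be the part of $\C$ where $r\in V$. Then $A$ has dimension $d$, and all its iterated sums lie in $V\times\R^2$, which has dimension $d+1$.
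\end{remark}

\begin{thebibliography}{99}
\bibitem{Ba} B. Barcel\'o, \emph{On the restriction of the Fourier transform to a conical surface}, Trans. Amer. Math. Soc. 292 (1985).
\bibitem{BCT} J. Bennett, A. Carbery and T. Tao, \emph{On the multilinear restriction and Kakeya conjectures}, Acta Math. 196 (2006).
\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011).
\bibitem{CV} A. Carbery and S. I. Valdimarsson, \emph{The endpoint multilinear Kakeya theorem via the Borsuk--Ulam theorem}, J. Funct. Anal. 264 (2013).
\bibitem{CPZ} A. Cohen, C. Pohoata and D. Zakharov, \emph{Lower bounds for incidences}, arXiv:2409.07658.
\bibitem{CSWZ} A. Cohen, P. Shmerkin, H. Wang and D. Zakharov, \emph{Spread-out Furstenberg sets II: general configurations and fractal restricted projections}, arXiv:2610.13682.
\bibitem{D} C. Demeter, \emph{Sharp $L^6$ Fourier moments and $(3,\delta)$-energy estimates for fractal measures on the truncated cone in $\R^3$}, arXiv:2610.23679.
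\bibitem{EV} P. Erd\H os and B. Volkmann, \emph{Additive Gruppen mit vorgegebener Hausdorffscher Dimension}, J. Reine Angew. Math. 221 (1966).
\bibitem{G} L. Guth, \emph{The endpoint case of the Bennett--Carbery--Tao multilinear Kakeya conjecture}, Acta Math. 205 (2010).
\bibitem{O} T. Orponen, \emph{Additive properties of fractal sets on the parabola}, arXiv:2205.02770.
\bibitem{OPP} T. Orponen, C. Puliatti and A. Py\"or\"al\"a, \emph{On Fourier transforms of fractal measures on the parabola}, arXiv:2401.17867.
\bibitem{OS} T. Orponen and P. Shmerkin, \emph{Spread-out Furstenberg sets I: the sticky case}, arXiv:2610.13677.
\bibitem{Or} A. Ortiz, \emph{A sharp weighted Fourier extension estimate for the cone in $\R^3$ based on circle tangencies}, J. Anal. Math. 159 (2026).
\bibitem{PS} M. Pramanik and A. Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. 129 (2007).
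\bibitem{PYZ} M. Pramanik, T. Yang and J. Zahl, \emph{A Furstenberg-type problem for circles, and a Kaufman-type restricted projection theorem in $\R^3$}, arXiv:2207.02259.
\bibitem{RW} K. Ren and H. Wang, \emph{Furstenberg sets estimate in the plane}, arXiv:2308.08819.
\bibitem{Wo} T. Wolff, \emph{Local smoothing type estimates on $L^p$ for large $p$}, Geom. Funct. Anal. 10 (2000).
\bibitem{Wu} S. Wu, \emph{Weighted $L^2$ estimates with applications to $L^p$ problems}, arXiv:2506.02650.
\end{thebibliography}
\end{document}
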